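\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{rk}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\HH}{{\mathbb{H}}}
\DeclareMathOperator{\fil}{Fill}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Annulus maps with an invariant continuum]{Periodic points of annulus maps with a forward invariant continuum.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a map of the open annulus of degree $d$, $|d|>1$, that sends an essential continuum $K$ into itself. We prove that each Nielsen class of periodic points is represented in the filled set of $K$, unless the boundary of this set contains an indecomposable counterexample to the plane fixed point problem. This extends the completeness theorem of Iglesias, Portela, Rovella and Xavier to negative degree whenever one of the two sides of $K$ has no indecomposable continuum in its boundary. If $f$ is open and discrete, then for arbitrary $K$ the number of classes that are not represented is bounded independently of the period. We also settle the case left open by Blokh and Oversteegen in their fixed point theorem: a branched covering of the plane of degree $-2$ has a fixed point in every invariant nonseparating continuum.
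\end{abstract}
\maketitle

\section{Introduction.}

We study periodic points of continuous self maps of the open annulus $A$. Such a map $f$ acts on the fundamental group as multiplication by an integer $d$, its {\em degree}, and we always assume $|d|>1$. The iterate $f^n$ has at most $|d^n-1|$ Nielsen classes of fixed points. Following Iglesias, Portela, Rovella and Xavier \cite{iprx3}, we call $f$ {\em complete on} a set $Z\subset A$ if, for every $n$, that many classes have a representative in $Z$. Completeness implies the growth rate inequality
$$
\limsup_{n\to\infty}\frac1n\ln\#\fix(f^n)\geq\ln|d|,
$$
which is the subject of the survey \cite{xavier}.

The map $(r,\theta)\mapsto(2r,2\theta)$ has no periodic points, so some hypothesis is needed. Let $K\subset A$ be an {\em essential} continuum, that is, one that separates the two ends $N$ and $S$ of $A$. We write $A_N$ and $A_S$ for the components of $A\setminus K$ that contain the ends, and $\fil(K)=A\setminus(A_N\cup A_S)$. The main theorem of \cite{iprx3} says that $f$ is complete on $\fil(K)$ if $f$ is surjective, $f^{-1}(K)=K$ and $d>1$. Its authors ask whether this remains true for $d<-1$. Under the weaker hypothesis $f(K)\subset K$, completeness is known when $K$ is locally connected \cite{iprx3}, when $K$ is circle-like \cite{boronski}, and when $f$ is a covering map \cite{iprx2}.

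Our first result treats every map and every forward invariant continuum. Let $\Pi:\C\to A=\C/\Z$ be the universal covering. The {\em hull} $T(Y)$ of a plane continuum $Y$ is the union of $Y$ and its bounded complementary components. A nondegenerate continuum is {\em indecomposable} if it is not the union of two proper subcontinua.

\begin{thm}\label{t1}
Let $f:A\to A$ have degree $d$, $|d|>1$, and let $K$ be an essential continuum with $f(K)\subset K$. Suppose that a lift $F$ of an iterate of $f$ has no fixed point in $\Pi^{-1}(\fil(K))$. Then there is an indecomposable continuum $Y\subset\C$ such that $F(Y)=Y$, $F$ has no fixed point in $T(Y)$, and $\Pi$ maps $Y$ homeomorphically into $\partial A_N$ or into $\partial A_S$.

In particular, $f$ is complete on $\fil(K)$ if every inessential indecomposable continuum in $\partial A_N\cup\partial A_S$ has the fixed point property, for instance if there is none.
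\end{thm}

Thus local connectivity can be replaced by hereditary decomposability. The locally connected and circle-like cases are both included (Remark \ref{r1}). For completely invariant continua it is enough to control one side.

\begin{thm}\label{t2}
Let $f:A\to A$ be surjective, of degree $d$, $|d|>1$, and let $K$ be an essential continuum with $f^{-1}(K)=K$. Then $f$ is complete on $\fil(K)$, except possibly when $d<-1$ and each of $\partial A_N$ and $\partial A_S$ contains an inessential indecomposable continuum without the fixed point property.
\end{thm}

Next we put no restriction on $K$, and assume instead that $f$ is open and discrete (preimages of points are discrete). This generalizes the theorem on coverings of \cite{iprx2}. In this setting the Nielsen classes are indexed by the periodic points of the circle map $m_d(\theta)=d\theta$. A periodic orbit of $m_d$ is called {\em missing} if its classes are not represented in $\fil(K)$; see Definition \ref{missing}.

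\begin{thm}\label{t3}
Let $f:A\to A$ have degree $d$, $|d|>1$, and let $K$ be an essential continuum with $f(K)\subset K$. Assume that $f$ is open and discrete on a neighborhood of $\fil(K)$.
\begin{enumerate}
\item If $f$ preserves orientation near $\fil(K)$, then it is complete on $\fil(K)$.
\item In any case there is a constant $C$ such that, for every $n$, at least $|d^n-1|-C$ Nielsen classes of $f^n$ are represented in $\fil(K)$.
\item Suppose that $f$ coincides near $\fil(K)$ with a branched covering $g$ of the sphere $A\cup\{N,S\}$. Let $c$ be the number of critical points of $g$, counted with multiplicity, whose images lie in $\fil(K)$. Then at most $c/2$ orbits are missing, all of odd period. In particular, $f$ is complete on $\fil(K)$ if $c\leq1$.
\end{enumerate}
\end{thm}

The last item requires a new fixed point theorem in the plane. A map of the plane has a fixed point in each invariant nonseparating continuum if it is a homeomorphism (Bell \cite{bell78}) or an orientation preserving branched covering \cite{bfmot}. For branched coverings of degree $-2$, Blokh and Oversteegen \cite{bo} reduced the question to one configuration, which they left open. We show that it does not occur.

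\begin{thm}\label{t4}
Let $f$ be a branched covering of the plane whose degree has modulus at most $2$. If $Y$ is a continuum with $f(Y)\subset T(Y)$, then $f$ has a fixed point in $T(Y)$.
\end{thm}

The statement one would like is that $f(K)\subset K$ and $|d|>1$ always imply completeness. We do not prove it, and the question of \cite{iprx3} remains open in the exceptional case of Theorem \ref{t2}. What Theorem \ref{t1} shows is that both would follow from a positive answer to the plane fixed point problem, in the form studied in \cite{bfmot}: {\em must a map of the plane that sends a continuum $Y$ into $T(Y)$ have a fixed point in $T(Y)$?} We do not know whether the converse implication holds.

The proof of Theorem \ref{t1} adapts to the noncompact universal covering the idea of an outchannel, which is due to Bell (see \cite{bell67,bfmot}). The additional point is that $|d|>1$ keeps the channel in a bounded set. For Theorem \ref{t4} we start from the result of \cite{bo}, where rays with an invariant tail are also used, and we trap an inchannel by means of the outchannel.

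Section 2 recalls what we need from Nielsen theory, and Section 3 contains the index computation. Theorems \ref{t1} and \ref{t2} are proved in Section 4, Theorem \ref{t4} in Section 5, and Theorem \ref{t3} in Section 6. The last section gives two consequences for maps of the sphere.

\section{Nielsen Theory.}

A lift $F$ of $f$ satisfies $F(z+1)=F(z)+d$. Hence $F(z)-dz$ is periodic, so it is bounded and uniformly continuous on every horizontal strip. Two fixed points of $f$ are Nielsen equivalent if and only if they have lifts that are fixed by the same lift of $f$. The lifts $F+j$ and $F+j'$ determine the same class exactly when $j\equiv j'$ modulo $d-1$. This gives the usual criterion (see \cite{iprx2,iprx3}).

\begin{prop}\label{comp}
The map $f$ is complete on $Z$ if and only if every lift of every iterate of $f$ has a fixed point in $\Pi^{-1}(Z)$.
\end{prop}

Put $X=\Pi^{-1}(\fil(K))$. For the rest of this section, which is only used for Theorem \ref{t3}, assume that $\fil(K)$ is forward invariant, and fix a lift $F$. As in \cite{iprx1}, the functions $d^{-k}\re F^k$ converge uniformly on $X$ to a continuous function $H$ with
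$$
H(z+1)=H(z)+1,\qquad H\circ F=dH.
$$
It induces a map $h:\fil(K)\to\R/\Z$ with $h\circ f=m_d\circ h$.

Let $\tau\in\R$ represent a point $\theta$ of minimal period $n$ for $m_d$, and let
$$
F_\tau=F^n+(1-d^n)\tau .
$$
This is a lift of $f^n$, and $H\circ F_\tau-\tau=d^n(H-\tau)$. Therefore
\begin{equation}\label{fiber}
\text{$H=\tau$ on every compact set $Z\subset X$ with $F_\tau(Z)\subset Z$.}
\end{equation}
The fixed points of $F_\tau$ in $X$ project onto the fixed points of $f^n$ in $h^{-1}(\theta)$. Any lift $F^m+j$ of an iterate of $f$ is an iterate of $F_\tau$ for $\tau=j/(1-d^m)$.

\begin{defi}\label{missing}
A periodic orbit of $m_d$ of minimal period $n$ is {\em missing} if $f^n$ has no fixed point in $h^{-1}(\theta)$ for one (equivalently, every) point $\theta$ of the orbit.
\end{defi}

If the missing orbits contain $C$ points in total, then for every $m$ at least $|d^m-1|-C$ Nielsen classes of $f^m$ are represented in $\fil(K)$.

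\section{The index.}

Let $\HH=\{u+iv:v>0\}$, $U_+=\Pi^{-1}(A_N)$ and $U_-=\Pi^{-1}(A_S)$. Lifting Riemann maps of $A_N\cup\{N\}$ and $A_S\cup\{S\}$, we get homeomorphisms $\psi_\pm:\HH\to U_\pm$ that commute with $w\mapsto w+1$. We take $\psi_+$ conformal and $\psi_-$ anticonformal. The functions $\psi_+(w)-w$ and $\psi_-(w)-\bar w$ are bounded on $\{v\geq v_1\}$ for each $v_1>0$.

In the first lemma, $\psi:\HH\to U$ is one of these two maps. It may also be the map $\psi(w)=\Phi(e^{-2\pi iw})$, where $\Phi$ is a Riemann map from $\{|\zeta|>1\}$ onto the complement $U$ of a nondegenerate nonseparating plane continuum. In all cases
$$
\lambda(v)=\sup\{\dist(\psi(w),\partial U):\ 0<\im w\leq v\}
$$
tends to $0$ with $v$, while $\dist(\psi(w),\partial U)$ is bounded below on $\{v\geq v_1\}$ for each $v_1>0$. For $v<1/2$, Koebe's one-quarter theorem gives
\begin{equation}\label{koebe}
v\,|\psi'(u+iv)|\leq4\lambda(v).
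\end{equation}

A {\em box around} $e\in\R$ is a set $B=(u_1,u_2)\times(0,t)\subset\HH$ with $u_1<e<u_2$. We call $t$ its height. Its boundary in $\HH$, made of the top and the two vertical sides, is denoted $\kappa(B)$. The following length-area estimate is classical.

\begin{lemma}\label{box}
Let $e\in\R$. For $0<t<1/2$ there are boxes $B_t$ around $e$, of height $t$ and with $t/2\leq|u_i-e|\leq t$, such that the length of $\psi(\kappa(B_t))$ tends to $0$ with $t$.
\end{lemma}

\begin{proof}
Let $a(t)$ be the integral of $|\psi'|^2$ over $[e-t,e+t]\times(0,t]$. It is finite, because this rectangle is mapped injectively into a compact part of $A$, or of $\C$. Hence $a(t)\to0$. By the Cauchy--Schwarz inequality there is $u_2\in[e+t/2,e+t]$ with
$$
\int_0^t|\psi'(u_2+iv)|\,dv\leq\sqrt{2a(t)},
$$
and $u_1$ is found in the same way. By \eqref{koebe}, the image of the top has length at most $8\lambda(t)$.
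\end{proof}

Now let $F$ be a lift of $f$ without fixed points in $X$. Since $|F(z)-z|\to\infty$ as $|\re z|\to\infty$ in any horizontal strip, there is $\delta>0$ such that
\begin{equation}\label{delta}
|F(z)-z|\geq\delta\quad\text{whenever }\dist(z,X)\leq\delta.
\end{equation}
Choose $v_0\in(0,1/2)$ so that $\lambda(v_0)\leq\delta$ for both $\psi_+$ and $\psi_-$. Define
$$
\Omega_\pm=\{w\in\HH:\ \im w<v_0,\ \ F(\psi_\pm(w))=\psi_\pm(w+is)\text{ for some }s\geq0\}.
$$
These are the points that $F$ pushes away from $X$ along their own ray.

\begin{lemma}\label{index}
For one of the two signs there is $e\in\R$ such that $\kappa(B)$ meets $\Omega_\pm$ for every box $B$ around $e$ of height less than $v_0$.
\end{lemma}

\begin{proof}
Suppose not. Let $W$ be the open region between the two disjoint periodic lines $\psi_\pm(\{v=v_0\})$. It is simply connected and, by \eqref{delta}, contains no fixed point. So $F(z)-z$ has a continuous argument $\alpha$ on $W$.

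By Lemma \ref{box} we can choose $u_\pm\in\R$ so that the curves $\psi_\pm(\{u_\pm\}\times(0,v_0))$ have finite length. Joining them by a path in $W$ gives a bounded connected set $V_0\subset W$. Let $V$ be the union of $V_0$ and the two rays $\psi_\pm(\{u_\pm\}\times(0,\infty))$. The real part is bounded on $V$. Consequently, for $m\in\Z$,
$$
\re(F(z)-z')=(d-1)m+O(1)\qquad(z\in V_0+m,\ z'\in V+m).
$$
Fix $m$, of the sign of $d$ and with $|m|$ large, so that this quantity is positive for $m$ and negative for $-m$. Normalize $\alpha$ so that it takes values in $(\pi/2,3\pi/2)$ on $V_0-m$. On the connected set $V_0+m$ it takes values in $(-\pi/2,\pi/2)+2\pi k$ for a single integer $k$. We compute $k$ in two ways.

By assumption, the segment between $u_+-m$ and $u_++m$ is covered by the open bases of finitely many boxes $B$, of height less than $v_0$, with $\kappa(B)\cap\Omega_+=\emptyset$. The boundary of their union contains a path $\gamma$ in $\{0<v<v_0\}\setminus\Omega_+$ from the line $u=u_+-m$ to the line $u=u_++m$. The vector
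$$
F(\psi_+(w))-\psi_+(w+is),\qquad w\in\gamma,\ s\geq0,
$$
never vanishes. For all $s$, its real part is negative at the first endpoint of $\gamma$ and positive at the last one. For large $s$, its imaginary part is negative along all of $\gamma$. So its argument passes from $(\pi/2,3\pi/2)$ through $(\pi,2\pi)$ to $(3\pi/2,5\pi/2)$, and $k=1$.

The same construction with $\psi_-$ gives a vector whose imaginary part is positive for large $s$. Its argument passes from $(\pi/2,3\pi/2)$ through $(0,\pi)$ to $(-\pi/2,\pi/2)$. Thus $k=0$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}.}

We use the following theorem of Bell \cite{bell67}, Sieklucki \cite{sieklucki} and Iliadis \cite{iliadis}; see also \cite{bfmot}.

\medskip
\noindent{\bf Bell--Sieklucki--Iliadis Theorem.} {\em Let $F$ be a map of the plane and $P$ a continuum with $F(P)\subset T(P)$. If $F$ has no fixed point in $T(P)$, then $P$ contains an indecomposable continuum $Y$ with $F(Y)=Y$.}
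\medskip

\begin{proof}[Proof of Theorem \ref{t1}]
The hypotheses pass to iterates, so we may assume that $F$ is a lift of $f$. Take the sign and the point $e$ given by Lemma \ref{index}, and drop the sign from the notation. Let $R(t)=\psi(e+it)$.

\medskip
\noindent{\bf Claim.} For small $t$ there is $s(t)>t$ such that $s(t)\to0$ and $|F(R(t))-R(s(t))|\to0$ as $t\to0$.

\medskip
Take the box $B_t$ of Lemma \ref{box} and a point $w=u+iv$ in $\kappa(B_t)\cap\Omega$. Put $z=\psi(w)$, so that $F(z)=\psi(u+is)$ for some $s\geq v$. If $s\leq t$, then both $z$ and $F(z)$ lie on the short curve $\psi(\kappa(B_t))$, which contradicts \eqref{delta} for small $t$. Hence $s>t\geq|u-e|$.

The curve $\psi(\kappa(B_t))$ contains $R(t)$ and $z$, and it ends on $\partial U\subset\Pi^{-1}(K)$. The set $\Pi^{-1}(K)$ is forward invariant and disjoint from $U$. By uniform continuity, both $|F(R(t))-F(z)|$ and $\dist(F(z),\partial U)$ tend to $0$. The second fact forces $s\to0$. Integrating \eqref{koebe} along the segment from $u+is$ to $e+is$ then gives $|F(z)-R(s)|\leq4\lambda(s)\to0$. This proves the claim, with $s(t)=s$.

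Next we show that $R(t)$ stays bounded as $t\to0$. Let
$$
M(t)=\max\{|\re R(s)|:\ t\leq s\leq v_0\}.
$$
Since $F(z)-dz$ is bounded on strips, the claim provides $t_1\in(0,v_0)$ and a constant $C_1$ such that
$$
|d|\,|\re R(t)|\leq M(t)+C_1\qquad\text{for }t\leq t_1.
$$
As $M$ is nonincreasing and $|d|\geq2$, for $t\leq t_1$ we get
$$
M(t)\leq\max\{M(t_1),\,(M(t)+C_1)/2\}.
$$
Hence $M(t)\leq\max\{M(t_1),C_1\}$.

The accumulation set $P$ of $R(t)$ as $t\to0$ is therefore a continuum contained in $\partial U$. By the claim, $F(P)\subset P$. The sets $U_\pm$ are connected, unbounded and disjoint from $P$, so $T(P)\subset X$ and $F$ has no fixed point in $T(P)$. The Bell--Sieklucki--Iliadis Theorem gives an indecomposable continuum $Y\subset P$ with $F(Y)=Y$, and $T(Y)\subset T(P)$.

If $z$ and $z+k$ both belong to $Y$, with $k\in\Z$, then $F^n(z+k)-F^n(z)=d^nk$ is bounded in $n$, so $k=0$. Thus $\Pi$ is injective on $Y$. The continuum $\Pi(Y)$ is inessential and has a self map without fixed points. The last assertion of the theorem now follows from Proposition \ref{comp}.
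\end{proof}

\begin{rk}\label{r1}
If $K$ is locally connected, then $\psi_\pm$ extend continuously to $\R$, so the continuum $P$ above would be a single fixed point. If $K$ is circle-like, then its proper subcontinua are chainable, and these have the fixed point property \cite{hamilton}.
\end{rk}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that a lift $F$ of $f^n$ has no fixed point in $X$. By \cite[Theorem 1]{iprx3}, applied to $f^n$, we have $d^n<0$. So $d<-1$ and $n$ is odd.

Each of $f(A_N)$ and $f(A_S)$ is connected, essential and disjoint from $K$, so it lies in $A_N$ or in $A_S$. Since $f$ is surjective and $f(\fil(K))$ is compact, $f$ either preserves the two sides or exchanges them. If it exchanged them, so would $f^n$. The sets $\Omega_\pm$ associated with $F$ would then be empty, contrary to Lemma \ref{index}.

Thus $f$ preserves both sides, and $\partial A_N$ and $\partial A_S$ are forward invariant essential continua. Their filled sets are contained in $\fil(K)$. Now apply Theorem \ref{t1} to each of them.
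\end{proof}

\section{Branched coverings of the plane.}

Let $Z$ be a plane continuum and $U=\C\setminus T(Z)$. The {\em shadow} of a crosscut $c$ of $U$ is the bounded component of $U\setminus c$. A fixed prime end of $U$ is an {\em outchannel} if, for every sufficiently small crosscut $c$ that separates this prime end from infinity, $f(c)$ separates $c$ from infinity in $U$. It is an {\em inchannel} if, instead, $c$ separates $f(c)$ from infinity. The following is the main result of \cite{bo}, together with the description of prime ends that accompanies it there.

\medskip
\noindent{\bf Blokh--Oversteegen Theorem.} {\em Let $f$ and $Y$ be as in Theorem \ref{t4}, and suppose that $f$ has no fixed point in $T(Y)$. Then $f$ has degree $-2$, and $Y$ contains a continuum $Z$ with $f^{-1}(Z)=Z$ such that no proper subcontinuum of $Z$ is mapped into itself. The covering $f:U\to U$ of $U=\C\setminus T(Z)$ extends to a covering of the union of $U$ and its circle of prime ends. There are three fixed prime ends: one outchannel and two inchannels.}
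\medskip

\begin{proof}[Proof of Theorem \ref{t4}]
Suppose that $f$ has no fixed point in $T(Y)$, and take $Z$ and $U$ as above. We show that an inchannel and an outchannel cannot coexist.

\medskip
\noindent{\em Step 1: two dense paths.} Let $\psi:\HH\to U$ be the covering of Section 3, and let $e\in\R$ represent a fixed prime end. Lift $f$ to a homeomorphism $G$ of $\HH\cup\R$ with $G(e)=e$. Let $t_j=4^{-j}$, let $B^j=B_{t_j}$ be the boxes of Lemma \ref{box}, and let $\kappa_j=\kappa(B^j)$. By that lemma and \eqref{koebe}, the $\psi$-image of
\begin{equation}\label{ladder}
\kappa_{j-1}\cup\kappa_j\cup\kappa_{j+1}\cup\big(\{e\}\times[t_{j+1},t_{j-1}]\big)
\end{equation}
has diameter tending to $0$. As $f$ has no fixed point in $Z$, the curve $G(\kappa_j)$ is disjoint from \eqref{ladder} for large $j$. This curve bounds a neighborhood of $e$, so it meets the vertical line over $e$. It therefore lies either inside $B^{j+1}$ or outside $B^{j-1}$. It follows that, for all large $j$,
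\begin{align*}
G(B^j\cup\kappa_j)&\subset B^{j+1}&&\text{at an inchannel,}\\
G^{-1}(B^{j-1}\cup\kappa_{j-1})&\subset B^{j}&&\text{at the outchannel.}
\end{align*}

At an inchannel, fix a large $j$. Let $c=\psi(\kappa_j)$, with endpoints $a,b\in Z$, and let $Q=\psi(B^j)$ be its shadow. We may assume that the outchannel is not in the closure of $Q$ in the prime end topology. We have
\begin{equation}\label{in}
f(c\cup Q)\subset Q,\qquad f(\overline c)\cap\overline c=\emptyset.
\end{equation}
Let $z_0\in c$ be the image of the midpoint of the top of $B^j$. Join $z_0$ to $f(z_0)$ by a path that lies in $Q$ except for its initial point. Concatenating the forward images of this path gives $\beta:[0,\infty)\to U$ with
$$
\beta(0)=z_0,\qquad\beta(t+1)=f(\beta(t)),\qquad\beta(t)\in Q\ \text{ for }t>0 .
$$
At the outchannel we use $G^{-1}$ in the same way, and obtain $\rho:[0,\infty)\to U$ with
$$
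f(\rho(t+1))=\rho(t).
$$
By the inclusions between boxes, each of the two paths converges to its prime end. Its accumulation set in $\C$ is thus a subcontinuum of $Z$ that is mapped into itself. By minimality, {\em both $\beta$ and $\rho$ accumulate on all of $Z$.}

\medskip
\noindent{\em Step 2: a closed curve.} By \eqref{in}, the preimages of $c$ are crosscuts contained in the connected open set $U\setminus(c\cup Q)$. Every point of $f^{-1}(\{a,b\})$ is an endpoint of one of them. Join these crosscuts to each other, and then to $z_0$, by arcs that lie in $U\setminus(c\cup Q)$ except for the endpoint $z_0$. We obtain a continuum $\Lambda\supset f^{-1}(\overline c)$ such that $\Lambda\cap\overline c=\{z_0\}$ and $\Lambda\setminus\{z_0\}$ is connected.

The outchannel is a fixed prime end and is not an end of $c$, so it is not an end of a preimage of $c$ either. After discarding an initial part of $\rho$, we may therefore assume that $\rho$ is disjoint from $\Lambda\cup c\cup Q$.

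Let $D$ be the union of two closed round discs centered at $a$ and $b$, so small that
\begin{equation}\label{small}
D\ \text{ is disjoint from }\ \Lambda\,\cup\,\beta([0,1])\,\cup\,f(\rho([0,1]))\,\cup\,f(\overline c\cup D).
\end{equation}
Since $\rho$ accumulates on $a$ and on $b$, some initial segment $\Sigma=\rho([0,t_0])$, $t_0\geq1$, meets both discs. Let $\sigma_a$ and $\sigma_b$ be straight segments from $a$ and from $b$ to nearest points of $\Sigma$. Then
$$
\sigma=(\sigma_a\cup\sigma_b)\setminus\Sigma
$$
is a subset of $D$, made of two half-open segments issuing from $a$ and $b$. Let $\Gamma$ be the closed path formed by $\overline c$, $\sigma_a$, a subpath of $\rho|_{[0,t_0]}$, and $\sigma_b$. It need not be simple. Write $\omega(z)$ for its winding number about a point $z\notin\Gamma$.

The connected set $\Lambda\setminus\{z_0\}$ misses $\Gamma$, so $\omega$ has a constant value $\omega_0$ on it. We claim that
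\begin{equation}\label{outside}
f^{-1}(\sigma)\cap\Gamma=\emptyset\qquad\text{and}\qquad\omega=\omega_0\ \text{ on }f^{-1}(\sigma).
\end{equation}
Indeed, $f(\Sigma)\subset\Sigma\cup f(\rho([0,1]))$. By \eqref{small}, $\sigma$ is disjoint from this set and from $f(\overline c\cup D)$, which gives the first assertion. Paths can be lifted under a branched covering. Hence each point of $f^{-1}(\sigma)$ is joined, within $f^{-1}(\sigma)$, to a point of $f^{-1}(\{a,b\})\subset\Lambda\setminus\{z_0\}$. This gives the second assertion.

\medskip
\noindent{\em Step 3: the inchannel is trapped.} Near $z_0$ the path $\Gamma$ consists of a single passage along $c$, with $\Lambda$ on one side and $\beta$ on the other. So $\omega(\beta(t))=\omega_0\pm1$ for small $t>0$.

For $t>0$ the point $\beta(t)$ lies in $Q$, so it can meet $\Gamma$ only in $\sigma$. By \eqref{small}, this can only happen for $t>1$. Suppose that it happens, and let $t^*>1$ be the first such time. Then $\omega(\beta(t))=\omega_0\pm1$ for $0<t<t^*$. But $\beta(t^*-1)\in f^{-1}(\sigma)$, which contradicts \eqref{outside}.

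Therefore $\omega(\beta(t))=\omega_0\pm1$ for all $t>0$. On the other hand, $\omega=\omega_0$ on a neighborhood of $f^{-1}(a)$, which is a nonempty subset of $Z$. So $\beta$ does not accumulate on all of $Z$, contrary to Step 1.
\end{proof}

\section{Open maps.}

We first pass from local to global branched coverings.

\begin{lemma}\label{ext}
Let $f$ be an open discrete map with values in $\C$, defined near a continuum $Z\subset\C$. If $Z$ does not separate the plane, then $f$ coincides near $Z$ with a branched covering of the plane. If $\C\setminus Z$ has two components, then $f$ coincides near $Z$ with a branched covering of the sphere.
\end{lemma}

\begin{proof}
Choose a neighborhood $E$ of $Z$, inside the domain of $f$, which is a closed disc in the first case and a closed annulus in the second. By Stoilow's theorem, $f=\varphi\circ\chi$ near $E$, where $\chi$ is an embedding in $\C$ and $\varphi$ is holomorphic and nonconstant. By Runge's theorem, $\varphi$ is the uniform limit near $\chi(E)$ of polynomials $p_k$ in the first case, and of rational functions $p_k$ in the second. Adding small interpolation polynomials, we may assume that $p_k-\varphi$ vanishes at each critical point of $\varphi$ in $\chi(E)$ to order greater than the local degree.

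For large $k$ there is a univalent map $\iota$ on $\chi(E)$, close to the identity, with $p_k\circ\iota=\varphi$. Away from the critical points it is given by local inverses of $p_k$. Near a critical point with critical value $y$ and local degree $m$, write $\varphi-y=\xi^m$ and $p_k-y=\xi_k^m$ with local coordinates $\xi_k\to\xi$, and take $\iota=\xi_k^{-1}\circ\xi$. These definitions agree on overlaps, by the local injectivity of $\varphi$ there.

By the Schoenflies theorem, $\iota\circ\chi|_E$ extends to a homeomorphism of the plane, or of the sphere. Composing it with $p_k$ gives the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
An open map sends a relatively compact open set $O$ to a relatively compact open set whose boundary lies in the image of $\partial O$. Hence $\fil(K)$ is forward invariant, and
\begin{equation}\label{hull}
F(T(Z))\subset T(F(Z))
\end{equation}
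for every lift $F$ of an iterate of $f$ and every continuum $Z\subset X$. We can thus use the notation of Section 2. By Lemma \ref{ext}, with $A$ viewed as the punctured plane, a branched covering $g$ as in item (3) always exists.

Let $\tau$ represent a point of a missing orbit of minimal period $n$. Theorem \ref{t1} gives a continuum $Y\subset X$ with $F_\tau(Y)=Y$ such that $F_\tau$ has no fixed point in $T(Y)$. By \eqref{hull}, $T(Y)$ is forward invariant under $F_\tau$.

Suppose that $f$ preserves orientation, or that $n$ is even. By Lemma \ref{ext}, $F_\tau$ coincides near $T(Y)$ with an orientation preserving branched covering of the plane. Such a map has a fixed point in every forward invariant nonseparating continuum \cite[Theorem 7.1.3]{bfmot}, a contradiction. This proves item (1), and shows that missing orbits have odd period.

Now let $T_i=T(F^i(Y))$ for $0\leq i\leq n$. By \eqref{hull}, $F(T_i)\subset T_{i+1}$, and $T_i$ is forward invariant under $F_{d^i\tau}$. So \eqref{fiber} gives $H=d^i\tau$ on $T_i$. In particular, $\Pi$ is injective on a neighborhood of $T_i$. Moreover, the sets $\Pi(T_1),\dots,\Pi(T_n)$ are pairwise disjoint, and disjoint from the corresponding sets of any other missing orbit. To prove item (3) it is therefore enough to show that {\em at least two critical points of $g$, counted with multiplicity, have their images in $\Pi(T_1)\cup\dots\cup\Pi(T_n)$.}

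Suppose not, and let $0\leq i<n$. Choose an open Jordan disc $\Delta\subset A$ around $\Pi(T_{i+1})$ that contains no critical values of $g$ other than those in $\Pi(T_{i+1})$. Let $\Delta'$ be the component of $g^{-1}(\Delta)$ that contains $\Pi(T_i)$. It contains at most one critical point, which is simple. By the Riemann--Hurwitz formula, $\Delta'$ is a disc and
$$
g|_{\Delta'}=\chi_1\circ q_i\circ\chi_2,
$$
where $\chi_2:\Delta'\to\D$ and $\chi_1:\D\to\Delta$ are homeomorphisms and $q_i(z)$ is $z$ or $z^2$. The second case occurs for at most one $i$.

Restrict $\chi_2\circ\Pi$ to a small closed disc around $T_i$, restrict the appropriate lift of $\chi_1$ to a large closed subdisc of $\D$, and extend both to homeomorphisms of the plane. This shows that $F$ coincides near $T_i$ with a branched covering of the plane of degree $\pm\deg q_i$. Composing, $F_\tau$ coincides near $T(Y)$ with a branched covering of the plane whose degree has modulus at most $2$. By Theorem \ref{t4}, $F_\tau$ has a fixed point in $T(Y)$, a contradiction.

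This proves item (3). In particular there are finitely many missing orbits, and item (2) follows from the remark after Definition \ref{missing}.
\end{proof}

\section{Applications}

Let $g$ be a map of the sphere, and let $K$ be a continuum that separates two points $N$ and $S$. Put $A=S^2\setminus\{N,S\}$, and assume that $g(\fil(K))\subset A$. Choose a closed annular neighborhood $E$ of $\fil(K)$ with $g(E)\subset A$, and a retraction $r:A\to E$. Then $f=g\circ r$ is a map of $A$ that coincides with $g$ near $\fil(K)$. We call its degree the {\em degree of $g$ along $K$}.

\begin{prop}
Let $g$ be a branched covering of the sphere, and let $K$ be as above, with $g(K)\subset K$. If the degree $d$ of $g$ along $K$ satisfies $|d|>1$, then there is a constant $C$ such that
$$
\#\fix(g^n)\geq|d^n-1|-C\quad\text{for all }n.
$$
One can take $C=0$ if $g$ preserves orientation.
\end{prop}

\begin{proof}
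Apply Theorem \ref{t3} to $f$. The set $\fil(K)$ is forward invariant, so the periodic points of $f$ in it are periodic points of $g$.
\end{proof}

The last statement is proved in \cite{iprx3} for $d>1$, with no condition on the boundary. It now holds in negative degree under a condition on one of the two domains.

\begin{prop}
Let $g:S^2\to S^2$ have degree $d<-1$, and let $U_1$ and $U_2$ be disjoint nonempty simply connected domains with $g^{-1}(U_i)=U_i$. If $\partial U_1$ contains no indecomposable continuum, then $g^n$ has at least $|d^n-1|$ fixed points for every $n$.
\end{prop}

\begin{proof}
Choose $N\in U_1$ and $S\in U_2$. The continuum $K=S^2\setminus(U_1\cup U_2)$ is forward invariant and equals $\fil(K)$. All the preimages of $N$ lie in $U_1$, and those of $S$ lie in $U_2$, so the degree of $g$ along $K$ is $d$. Apply Theorem \ref{t1} to the associated annulus map $f$ and to the forward invariant continuum $\partial U_1$. This gives $|d^n-1|$ fixed points of $f^n$ in $\fil(\partial U_1)\subset K$, and $f^n=g^n$ on $K$.
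\end{proof}

\end{document}
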